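\documentclass[reqno,12pt]{amsart}
\usepackage[hmargin=27mm,top=24mm,bottom=24mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[An elementary proof of sign changes]{An elementary proof that the sums of a random multiplicative function change sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Aymone, Heap and Zhao showed that, with probability one, the summatory function of a Rademacher random multiplicative function has infinitely many sign changes, even after a small deterministic perturbation. We deduce their theorem from Bessel's inequality, the size of the middle binomial coefficient, and the divergence of $\sum_p 1/p$.
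\end{abstract}
\maketitle

\section{Introduction}

The oscillations of a multiplicative function are usually detected through its Dirichlet series. The standard example is the M\"obius function, whose partial sums are forced to keep changing sign by the poles of $1/\zeta(s)$.\footnote{Throughout, a real function on $[1,\infty)$ \emph{changes sign infinitely often} if it takes both a strictly positive and a strictly negative value on every half-line $[x_0,\infty)$.} The purpose of this note is to show that the random version of this statement needs no Dirichlet series.

The random model goes back to Wintner \cite{Wintner}. Attach to each prime $p$ an independent sign $f(p)=\pm1$, both values being equally likely. Put $f(n)=\prod_{p\mid n}f(p)$ for squarefree $n$, and $f(n)=0$ otherwise. Then $f$ is called a Rademacher random multiplicative function, and we write
\[
\M(x):=\sum_{n\leq x}f(n).
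\]
Wintner found that the largest fluctuations of $\M(x)$ almost surely have size $x^{1/2+o(1)}$. This has been sharpened to $\sqrt{x}(\log\log x)^{1/4+o(1)}$, with the lower bound due to Harper \cite{Harper} and the upper bound to Durkan and Pearce-Crump \cite{DPC} and, independently, Verreault \cite{Verreault}. Our subject is the following result of Aymone, Heap and Zhao \cite[Theorem 1.2]{AHZ}, which includes the case $\lambda=0$.

\begin{theorem}\label{thm:AHZ}
Suppose that $\lambda:[1,\infty)\to\mathbb{R}$ satisfies $\int_1^\infty|\lambda(x)|x^{-3/2}\,dx<\infty$. Then with probability one, $\M(x)+\lambda(x)$ changes sign infinitely often.
\end{theorem}

The proof in \cite{AHZ}, which is the simplest earlier one that we know, contrasts the behaviour of $\sum_n f(n)n^{-s}$ near $s=1/2$ with its behaviour near $s=1/2+it$. It uses the almost sure convergence of this series and of its Euler product, estimates for $\log\zeta(s)$ near the $1$-line, Hoeffding's inequality, the Borel--Cantelli lemma, a central limit theorem and the Kolmogorov $0$--$1$ law.

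Later work has gone further with stronger tools. Dirichlet series were used to treat weighted sums and the completely multiplicative model \cite{AymoneII,AX}, and to count the sign changes \cite{GH,KLM}. By developing Harper's method, Gou and Xu \cite{GX} obtained $\gg\log\log x$ sign changes up to $x$, almost surely, and Buraczewski and Iksanov \cite{BI} have proved a two-sided, self-normalized law of the iterated logarithm. Closest to our approach is a paper of Aymone \cite{AymoneIII}, which plays the orthogonality of the $f(n)$ against a lower bound for $|\M(x)|$. There the lower bound comes from Harper's deep theorem on low moments, and the outcome is a sign change in suitable intervals with probability bounded away from zero.

Our argument is to average $\M(x)$ over the event on which the theorem fails. For an event $A$ with indicator $\ind_A$, set
\[
m_A(x):=\EE\big[\ind_A\,\M(x)\big],\qquad k(x):=\#\{p\text{ prime}: x/2<p\leq x\}.
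\]
Whatever $A$ is, orthogonality makes $\int_1^\infty m_A(x)^2x^{-2}\,dx$ finite. On the other hand, $\M(x)$ contains a simple random walk with $k(x)$ steps, independent of its other terms. So if $\PP(A)>0$ and $\M(x)$ has a fixed sign on $A$ for all large $x$, then $m_A(x)^2+1\gg k(x)$. Together these would give $\sum_p1/p<\infty$.

At no extra cost, this reasoning admits a larger class of perturbations.

\begin{theorem}\label{thm:main}
The conclusion of Theorem \ref{thm:AHZ} holds whenever
\[
\int_1^\infty\frac{\min\{\lambda(x)^2,\,x\}}{x^2}\,dx<\infty.
\]
\end{theorem}

For example, Theorem \ref{thm:main} allows $\lambda(x)=\pm\sqrt{x/\log x}\,/\log\log x$ for large $x$, which Theorem \ref{thm:AHZ} does not. Thus, almost surely,
\[
\M(x)=\Omega_\pm\left(\frac{\sqrt{x}}{\sqrt{\log x}\,\log\log x}\right).
\]
This improves the bound in \cite{AHZ}, though it is well short of what Harper's method gives. Taking $\lambda$ to be constant, and noting that $\M$ moves by steps $0$ and $\pm1$, we also recover the recurrence result of \cite{AHZ}.

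\begin{corollary}
With probability one, every integer appears infinitely many times in the sequence $\M(1),\M(2),\M(3),\dots$.
\end{corollary}

\section{Proof of the main result}

Since $\min\{\lambda(x)^2,x\}\leq|\lambda(x)|\sqrt{x}$, it is enough to prove Theorem \ref{thm:main}. The letter $p$ is reserved for primes. The only fact we use about their distribution is Euler's theorem that $\sum_p1/p=\infty$.

\subsection{A standard bound for independent summands}

\begin{lemma}\label{lem:binomial}
A sum of $k\geq0$ independent uniform signs takes any given value with probability at most $1/\sqrt{k+1}$.
\end{lemma}

\begin{proof}
With $j=\lceil k/2\rceil$, the largest of these probabilities is $2^{-k}\binom{k}{j}=\prod_{i=1}^{j}\frac{2i-1}{2i}$. Its square is at most $\prod_{i=1}^{j}\frac{2i-1}{2i+1}=\frac1{2j+1}\leq\frac{1}{k+1}$.
\end{proof}

\subsection{Two bounds for Rademacher random multiplicative functions}

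\begin{lemma}\label{lem:spread}
For all $x\geq1$ and all real $z$, we have $\PP(\M(x)=z)\leq1/\sqrt{k(x)+1}$.
\end{lemma}

\begin{proof}
A prime in $(x/2,x]$ divides no positive integer up to $x$ other than itself. Hence
\[
\M(x)=R+\sum_{x/2<p\leq x}f(p),
\]
where $R$ depends only on the signs $f(p)$ with $p\leq x/2$. Condition on these signs and apply Lemma \ref{lem:binomial}.
\end{proof}

\begin{lemma}\label{lem:bessel}
For every event $A$, we have $\displaystyle\int_1^\infty\frac{m_A(x)^2}{x^2}\,dx\leq4$.
\end{lemma}

\begin{proof}
Put $c_n=\EE[\ind_Af(n)]$, so that $m_A(x)=\sum_{n\leq x}c_n$. The $f(n)$ with $n$ squarefree are products of distinct sets of independent signs, and so are orthonormal. The other $f(n)$ vanish. Bessel's inequality therefore gives $\sum_nc_n^2\leq\PP(A)\leq1$. By Cauchy--Schwarz,
\[
m_A(x)^2\leq\bigg(\sum_{n\leq x}\frac1{\sqrt n}\bigg)\bigg(\sum_{n\leq x}c_n^2\sqrt n\bigg)\leq2\sqrt x\sum_{n\leq x}c_n^2\sqrt n,
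\]
and consequently
\[
\int_1^\infty\frac{m_A(x)^2}{x^2}\,dx\leq2\sum_{n=1}^\infty c_n^2\sqrt n\int_n^\infty\frac{dx}{x^{3/2}}=4\sum_{n=1}^\infty c_n^2\leq4.\qedhere
\]
\end{proof}

\begin{remark}
These ingredients are all known, and our contribution is to combine them. Lemma \ref{lem:binomial} is the trivial, equal-coefficient case of the Littlewood--Offord--Erd\H{o}s inequality \cite{Erdos}. Conditioning on the smaller primes is the starting point of Harper's work \cite{Harper}, and the primes in $(x/2,x]$ are used in \cite{BI} to bound a quadratic variation from below. Applying Bessel's inequality to the indicator of an exceptional set is a device from Zygmund's treatment of lacunary series \cite[Chapter V]{Zygmund}. The last two displays are a familiar proof of Hardy's inequality, cf.\ \cite[Theorem 326]{HLP}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
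Suppose that the conclusion fails. By countable subadditivity, there are a fixed sign $\varepsilon\in\{\pm1\}$ and a fixed integer $x_0\geq1$ such that
\[
A:=\big\{\varepsilon(\M(x)+\lambda(x))\geq0\text{ for all }x\geq x_0\big\}
\]
has probability $\delta>0$. (This set is measurable because $\M$ is constant on each interval $[n,n+1)$.)

Fix $x\geq x_0$ and put
\[
Y:=1+\varepsilon(\M(x)+\lambda(x)),\qquad t:=\frac{\delta}{2}\sqrt{k(x)+1}.
\]
The values of $Y$ lie in a fixed translate of $\mathbb{Z}$, which has at most $t$ points $y$ with $1\leq y\leq t$. So $\PP(1\leq Y\leq t)\leq\delta/2$ by Lemma \ref{lem:spread}. As $Y\geq1$ on $A$, it follows that $\PP(A\cap\{Y>t\})\geq\delta/2$, and that
\[
\frac{\delta^2}{4}\sqrt{k(x)+1}=\frac{\delta t}{2}\leq\EE[\ind_AY]\leq1+|m_A(x)|+|\lambda(x)|.
\]
Squaring gives $k(x)\leq C\big(1+m_A(x)^2+\lambda(x)^2\big)$ with $C=48/\delta^4$. Since also $k(x)\leq x$ and $C\geq1$, we conclude that
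\[
k(x)\leq C\big(1+m_A(x)^2+\min\{\lambda(x)^2,x\}\big)\qquad\text{for all }x\geq x_0.
\]
By Lemma \ref{lem:bessel} and the hypothesis on $\lambda$, this makes $\int_{x_0}^\infty k(x)x^{-2}\,dx$ finite. But a prime $p$ is counted by $k(x)$ exactly when $p\leq x<2p$, so
\[
\int_{x_0}^\infty\frac{k(x)}{x^2}\,dx\geq\sum_{p\geq x_0}\int_p^{2p}\frac{dx}{x^2}=\sum_{p\geq x_0}\frac1{2p}=\infty,
\]
a contradiction.
\end{proof}

\section{Other multiplicative random walks}

Let $\mathcal{P}$ be any set of primes with $\sum_{p\in\mathcal{P}}1/p=\infty$, and alter the model by setting $f(p)=0$ for $p\notin\mathcal{P}$. If $k(x)$ now counts only the primes of $\mathcal{P}$, then Section 2 applies word for word. Theorem \ref{thm:main} and its corollary thus hold for this walk too, however irregular $\mathcal{P}$ may be.

The argument does rely on the ordering of the real line, through the inequality $Y\geq1$. It therefore does not address the question, raised in \cite[Section 3]{AHZ}, of whether the analogous walk on $\mathbb{Z}^2$ is recurrent.

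\end{document}
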